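\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathbb{A}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mX}{\mathbb{X}}
\newcommand{\mY}{\mathbb{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\esssup}{ess\,sup}

\begin{document}

\begin{frontmatter}

\title{On the law of large numbers for persistent Betti numbers from dependent data: a proof by rejection sampling}
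\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krebs proved that, in the critical regime, the normalized persistent Betti numbers of a Markov chain with a continuous positive density have the same limit as those of an i.i.d.\ sample, in mean and almost surely. We give a short elementary proof. Rejection sampling, run separately in each cell of a fine partition, places the first $n$ states of the chain inside an i.i.d.\ sample of size $(1+\epsilon)n$. Deleting the surplus points changes a persistent Betti number by $O(\sqrt{\epsilon}\,n)$. The argument needs no mixing rate, and it also applies to non-Markov processes and to random fields.
\end{abstract}

\end{frontmatter}

\vspace{2em}
Persistent homology describes a point cloud by the holes which appear and vanish as its points are thickened, see \cite{ELZ}. The persistent Betti number $\beta_q^{r,s}$ counts the $q$-dimensional holes which are present at scale $r$ and still open at scale $s$. We consider $n$ random points in $[0,1]^p$ in the critical regime, where the cloud is magnified by the factor $n^{1/p}$.

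For independent points the law of large numbers is well understood. The study of Betti numbers in this regime goes back to \cite{Kahle}. Strong laws are due to \cite{YSA}, \cite{Trinh} and \cite{GTT}. Persistent Betti numbers and persistence diagrams are treated by \cite{HST} and \cite{DP}.

\cite{Krebs} passes to dependent data. His main limit theorem (Theorem~2.9; we use the numbering of the arXiv version) concerns a Markov chain $X$ of order $m$ with marginal density $\kappa$, for which $(X_1,\ldots,X_{m+1})$ has a continuous and strictly positive density. It states that the \v Cech and Vietoris-Rips filtrations of $\mX_n=\{X_1,\ldots,X_n\}$ satisfy
\[
 n^{-1}\beta_q^{r,s}(\cK(n^{1/p}\mX_n))\longrightarrow \E\big[\hat b_q(\kappa(X_1)^{1/p}(r,s))\big]
\]
in expectation and almost surely, where $\hat b_q$ is the limit for uniform i.i.d.\ points.

The only proof we know of is the original one. It first handles piecewise constant densities, using success runs and a McDiarmid inequality for Marton couplings. It then exchanges the transition density for a piecewise constant one, one time step after another. Each of these $n$ exchanges perturbs the future of the chain and is controlled through moments of a coupling time. Almost sure convergence comes from a separate exponential inequality. The i.i.d.\ limit and its continuity in $\kappa$ are quoted from the literature.

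Our aim is to replace these steps by one observation: \emph{as an unordered set, $\mX_n$ is an i.i.d.\ sample from which a small fraction of the points has been deleted.} To see this, sort an i.i.d.\ sequence with density $\kappa$ into queues, one for each cell of a fine grid. At each step the chain chooses a cell and then finds its position by rejection sampling from the queue of that cell. On a small cell the transition density is nearly proportional to $\kappa$, so few points are rejected. By the ergodic theorem, each queue is used at nearly the rate at which it is filled. The chain is simulated exactly, so there is no error to propagate. Apart from textbook probability the proof is self-contained; we also prove the i.i.d.\ case.

Several ingredients are borrowed. Rejection sampling is due to \cite{vN}, and driving a chain by one presampled list per state is classical, see \cite{Bill}. The closest coupling result is that of \cite{PT}, who enclose the trace of a Markov chain in an i.i.d.\ sample by a different construction, the soft local times; see also \cite{BGP}. In the piecewise constant case nothing is rejected, and our construction reduces to the conditional independence which Krebs uses there.

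Section~\ref{S:Notation} fixes the notation. Section~\ref{S:Series} states the results for time series and Section~\ref{S:Fields} those for random fields. Section~\ref{S:Proofs} contains the proofs. The appendix, which the main theorem does not use, gives a short derivation of the abstract exponential inequality of \cite{Krebs}.

\section{Notation}\label{S:Notation}

Let $S=[0,1]^p$ and fix any norm $\|\cdot\|$ on $\R^p$. Cardinality is denoted by $\#$ and Lebesgue measure by $|\cdot|$. For a density $\kappa$ we put $\kappa(A)=\int_A\kappa(x)\dd x$. A \emph{partition} is a finite partition of $S$ into Borel sets of positive measure, called cells. Sequences $(X_t)$ and $(Y_k)$ give the point clouds $\mX_n=\{X_1,\ldots,X_n\}$ and $\mY_n=\{Y_1,\ldots,Y_n\}$.

Let $\mA\subseteq\R^p$ be finite. The \v Cech complex at scale $r$ consists of the subsets of $\mA$ whose closed $r$-balls have a common point. The Vietoris-Rips complex consists of the subsets of diameter at most $r$. We write $K(\mA,r)$ for either complex and $\cK(\mA)$ for its filtration. With coefficients in $\mathbb{F}_2$, let $Z$ be the space of $q$-cycles of $K(\mA,r)$ and $B$ the space of $q$-boundaries of $K(\mA,s)$. Then
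\begin{equation}\label{E:Betti}
 \beta_q^{r,s}(\cK(\mA))=\dim Z-\dim(Z\cap B)=\dim(Z+B)-\dim B .
\end{equation}
This number is unchanged when $\mA$, $r$ and $s$ are multiplied by the same positive factor. It is additive over parts of $\mA$ which are joined by no simplex of $K(\mA,s)$.

Throughout, $q\in\N_0$ and $0\le r\le s<\infty$ are arbitrary but fixed, and
\[
 \beta_n(\mA)=n^{-1}\beta_q^{r,s}(\cK(n^{1/p}\mA)).
\]
Let $\hat b_q(r,s)=\lim_n\E[\beta_n(\mY_n)]$ for independent $Y_k$ which are uniform on $S$; the existence of this limit is part of Lemma~\ref{L:iid}. Finally, set
\[
 b(\kappa)=\int_S \hat b_q\big(\kappa(x)^{1/p}r,\ \kappa(x)^{1/p}s\big)\,\kappa(x)\dd x .
\]

\section{Persistent Betti numbers of time series}\label{S:Series}

\subsection{The data generating process}

Let $X=(X_t:t\in\N)$ take values in $S$. Suppose that, given the past, $X_t$ has a Lebesgue density $f_t(\,\cdot\,|\,x_1,\ldots,x_{t-1})$. We compare these densities with a fixed density $\kappa$ on $S$.

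\begin{definition}[Flat densities]
Let $\epsilon\in(0,1/3)$ and let $\cA$ be a partition. A density $f$ on $S$ is \emph{$(\epsilon,\cA)$-flat} if
\begin{equation}\label{E:Flat}
 (1-\epsilon)\,\frac{f(x)}{\kappa(x)}\le\frac{f(y)}{\kappa(y)}\qquad\text{whenever $x$ and $y$ lie in the same cell.}
\end{equation}
\end{definition}

The proof uses the following three properties.
\begin{itemize}
\item[(A1)] The density $\kappa$ is strictly positive, almost everywhere continuous, and bounded by a constant $M$.
\item[(A2)] For each $\epsilon\in(0,1/3)$ there is a partition $\cA_\epsilon$ such that all the densities $f_t(\,\cdot\,|\,x_1,\ldots,x_{t-1})$ are $(\epsilon,\cA_\epsilon)$-flat.
\item[(A3)] For each cell $A$ of each $\cA_\epsilon$, we have $n^{-1}\#\{t\le n:X_t\in A\}\to\kappa(A)$ a.s.
\end{itemize}
Integrating \eqref{E:Flat} against $\kappa(y)\dd y$ over the cell of $x$ shows that flat densities are uniformly bounded:
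\begin{equation}\label{E:Bounded}
 f\le \frac{M}{(1-\epsilon)\min_{A\in\cA}\kappa(A)}.
\end{equation}

\subsection{Convergence results}

\begin{theorem}\label{T:General}
Under \textup{(A1)--(A3)}, $\beta_n(\mX_n)\to b(\kappa)$ almost surely and in $L^1$.
\end{theorem}

The main theorem is a special case. Krebs states it for $q\le p-1$; we do not need this restriction.

\begin{theorem}[\citealp{Krebs}, Theorem~2.9]\label{T:Markov}
Let $X$ be a homogeneous Markov chain of order $m$ on $[0,1]^p$, each $X_t$ having density $\kappa$. Assume that $(X_1,\ldots,X_{m+1})$ has a continuous density $g$ with $\inf g>0$ on $[0,1]^{(m+1)p}$. Then, for both filtrations, all $q\in\N_0$ and all $0\le r\le s<\infty$,
\begin{align*}
 \lim_{n\to\infty}n^{-1}\E\big[\beta_q^{r,s}(\cK(n^{1/p}\mX_n))\big]&=\E\big[\hat b_q(\kappa(X_1)^{1/p}(r,s))\big],\\
 \lim_{n\to\infty}n^{-1}\beta_q^{r,s}(\cK(n^{1/p}\mX_n))&=\E\big[\hat b_q(\kappa(X_1)^{1/p}(r,s))\big]\quad a.s.
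\end{align*}
\end{theorem}

\begin{example}[Blocked processes]\label{Ex:Blocked}
Let $\cA$ be a partition into boxes, and let each $X_t$ have a density $\kappa$ which is a positive constant on every cell. Suppose that, given the cells in which they fall, the $X_t$ are independent and uniform on these cells. Then $f_t/\kappa$ is constant on cells, so (A1) and (A2) hold with $\cA_\epsilon=\cA$. Condition (A3) holds if the sequence of cells is stationary and ergodic. It also holds under the mixing condition \eqref{E:Marton} of the appendix, by Lemma~\ref{L:Azuma} and the Borel-Cantelli lemma. The latter case is Theorem~2.8 of \cite{Krebs}.
\end{example}

\section{Extension to random fields}\label{S:Fields}

Let $(X_u:u\in\N^d)$ be an $S$-valued field in which each $X_u$ has density $\kappa$. We view it as a sequence by listing the sites in an order along which $\|u\|_1$ is nondecreasing; the order used by Krebs is of this kind. For $N\in\N^d$ let $\pi(N)=N_1\cdots N_d$ and $\mX_N=\{X_u:u\le N\}$, where $\le$ is understood coordinatewise. Fix $\bar c>0$ and call $N$ \emph{admissible} if $\min_iN_i\ge\bar c\max_iN_i$. There are two models.
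\begin{itemize}
\item[(a)] The field is blocked in the sense of Example~\ref{Ex:Blocked}.
\item[(b)] For each $N$, the vector $(X_u:u\le N)$ has the density
\[
 \prod_{u\le N}f_{\sigma(u)}\big(x_u\,\big|\,x_{u-e_j},\ j\in\sigma(u)\big),\qquad \sigma(u)=\{j:u_j>1\}.
\]
Here the $e_j$ are the unit vectors, $f_\emptyset=\kappa$, and the $2^d$ conditional densities $f_\sigma$ are continuous and strictly positive.
\end{itemize}

\begin{theorem}\label{T:Field}
Let the field be of type \textup{(a)} or \textup{(b)} and satisfy \eqref{E:Marton}. Then $\beta_{\pi(N)}(\mX_N)\to b(\kappa)$ almost surely and in $L^1$, as $\pi(N)\to\infty$ through admissible $N$.
\end{theorem}

This contains Theorems~3.1 and~3.2 of \cite{Krebs}. For type (b), Krebs requires a polynomial decay of the mixing matrix which is stronger than the bounded row sums in \eqref{E:Marton}.

\section{Technical results}\label{S:Proofs}

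\subsection{Auxiliary tools}

We say that events indexed by $n$ hold \emph{with high probability} (w.h.p.) if they fail with probability $O(n^{-2})$. Let $T_n$ be a sum of $O(n)$ independent variables with uniformly bounded fourth moments. Then $\E[(T_n-\E T_n)^4]=O(n^2)$, so for every $\delta>0$
\begin{equation}\label{E:Fourth}
 |T_n-\E T_n|\le\delta n\quad\text{w.h.p.}
\end{equation}
This covers binomial variables with $O(n)$ trials and Poisson variables with mean $O(n)$.

Choose $w>0$ such that $\|x\|\le2s$ implies $\|x\|_\infty<w$. Two vertices of a simplex at scale $s$ are then less than $w$ apart in the maximum norm. For finite $\mD\subseteq S$ put
\[
 W_n(\mD)=n^{-1}\sum_Q\big(3^p\,\#(\mD\cap Q)\big)^{2q+3},
\]
where $Q$ runs over the half-open cubes of the grid with mesh $wn^{-1/p}$. The first lemma combines the Cauchy-Schwarz inequality with the familiar bound by simplex counts (\citealp[Lemma~2.2]{YSA}; \citealp[Lemma~2.11]{HST}), which we rederive.

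\begin{lemma}[Changing few points]\label{L:Change}
\textup{(i)} If $\mA,\mB\subseteq\mD$, then
\[
 |\beta_n(\mA)-\beta_n(\mB)|^2\le n^{-1}\#(\mA\triangle\mB)\;W_n(\mD).
\]
\textup{(ii)} If the conditional densities of $(X_1,\ldots,X_n)$ are at most $f^*$, then $\E[\beta_n(\mX_n)^2]$ is bounded by a constant which depends only on $f^*,p,q,w$.
\end{lemma}

\begin{proof}
(i) Let $D_Q$ be the number of points of $\mD$ in the block of $3^p$ grid cubes centered at $Q$. Add a point of $\mD\cap Q$ to a subset of $\mD$. In the complex at scale $s$ of the magnified cloud, this creates at most
\[
 \binom{D_Q-1}{q}+\binom{D_Q-1}{q+1}\le D_Q^{q+1}
\]
simplices of dimension $q$ or $q+1$. A new $q$-simplex raises $\dim Z$ by at most one, and a new $(q+1)$-simplex raises $\dim B$ by at most one. So $\dim(Z+B)$ and $\dim B$ both grow by an amount in $[0,D_Q^{q+1}]$, and \eqref{E:Betti} changes by at most $D_Q^{q+1}$. Passing from $\mA$ to $\mB$ one point at a time, we get from the Cauchy-Schwarz inequality
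\[
 n^2|\beta_n(\mA)-\beta_n(\mB)|^2\le\#(\mA\triangle\mB)\sum_Q\#(\mD\cap Q)\,D_Q^{2q+2}\le\#(\mA\triangle\mB)\sum_QD_Q^{2q+3}.
\]
By convexity the last sum is at most $nW_n(\mD)$.

(ii) Part (i) with $\mB=\emptyset$ gives $\beta_n(\mX_n)^2\le W_n(\mX_n)$. Only $O(n)$ cubes meet $S$, and successive conditioning shows that each satisfies
\[
 \E\big[e^{\#(\mX_n\cap Q)}\big]\le\big(1+(e-1)f^*|Q|\big)^n\le e^{(e-1)f^*w^p}.\qedhere
\]
\end{proof}

The second lemma is the known law of large numbers for independent points. We prove it for completeness, by the usual Poissonization and division into boxes; compare \cite{Trinh} and \cite{GTT}.

\begin{lemma}[Independent points]\label{L:iid}
The limit $\hat b_q(r,s)$ exists. If the $Y_k$ are i.i.d.\ with a density $\kappa$ satisfying \textup{(A1)}, there is a constant $C_0$ such that for every $\delta>0$
\[
 W_n(\mY_{2n})\le C_0\quad\text{and}\quad|\beta_n(\mY_n)-b(\kappa)|\le\delta\qquad\text{w.h.p.}
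\]
\end{lemma}

\begin{proof}
Take a unit rate Poisson process on $S\times[0,\infty)$. Let $\cP_n(h)$ consist of the first coordinates of its points $(x,v)$ with $v\le nh(x)$. We realize $(Y_k)$ by listing all first coordinates in increasing order of $v/\kappa(x)$. Then $\cP_n(\kappa)$ and $\cP_n(3\kappa)$ are initial segments of $(Y_k)$, whose lengths are Poisson with means $n$ and $3n$. Put $\mD=\cP_n(3M)$. The counts $\#(\mD\cap Q)$ are independent and Poisson with means at most $3Mw^p$. So \eqref{E:Fourth} yields a constant $C_0$ such that
\begin{equation}\label{E:Envelope}
 \mY_{2n}\subseteq\mD\quad\text{and}\quad W_n(\mY_{2n})\le W_n(\mD)\le C_0\qquad\text{w.h.p.}
\end{equation}

Fix $L>0$ and consider the cubes $R\subseteq S$ of the grid with mesh $(L+w)n^{-1/p}$. Let $x_R$ be the center of $R$ and $R^-$ the concentric cube of side $Ln^{-1/p}$. Let $h_n$ equal $\kappa(x_R)$ on each $R^-$ and vanish elsewhere. The cubes $R^-$ miss a volume of at most $pw/L+o(1)$, and $\kappa$ is Riemann integrable. Hence $\|h_n-\kappa\|_1\le Mpw/L+o(1)$. As $\#(\cP_n(\kappa)\triangle\cP_n(h_n))$ is Poisson with mean $n\|h_n-\kappa\|_1$, \eqref{E:Fourth} gives
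\begin{equation}\label{E:Corridor}
 \#(\mY_n\triangle\cP_n(h_n))\le 2Mpw\,n/L\qquad\text{w.h.p.}
\end{equation}

Let $a_L^{r,s}(\lambda)$ be the expectation of $\beta_q^{r,s}$ for a Poisson process of intensity $\lambda$ on $[0,L]^p$. It is $e^{-\lambda L^p}$ times an everywhere convergent power series in $\lambda$, hence continuous. No simplex joins two of the cubes $R^-$. Therefore $n\beta_n(\cP_n(h_n))$ is a sum of independent terms, one for each $R$, with means $a_L^{r,s}(\kappa(x_R))$. Each term is at most the $(q+1)$th power of a Poisson variable with mean at most $ML^p$. Convergence of Riemann sums shows that
\[
 \E[\beta_n(\cP_n(h_n))]\longrightarrow c_L:=(L+w)^{-p}\int_Sa_L^{r,s}(\kappa(x))\dd x .
\]
By \eqref{E:Fourth}--\eqref{E:Corridor} and Lemma~\ref{L:Change}(i), we have $|\beta_n(\mY_n)-c_L|\le C_1L^{-1/2}$ w.h.p., with $C_1$ independent of $L$. Comparing two values of $L$ shows that $c_L$ has a limit $c$ as $L\to\infty$. Thus $|\beta_n(\mY_n)-c|\le\delta$ w.h.p.\ for every $\delta>0$, and $\E[\beta_n(\mY_n)]\to c$ by Lemma~\ref{L:Change}(ii).

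It remains to identify $c$. The case $\kappa\equiv1$ shows, for all $r\le s$, that $\hat b_q(r,s)$ exists and equals $\lim_LL^{-p}a_L^{r,s}(1)$. Scaling by $\theta=\lambda^{1/p}$ then gives
\[
 L^{-p}a_L^{r,s}(\lambda)=\lambda\,(\theta L)^{-p}a_{\theta L}^{\theta r,\theta s}(1)\longrightarrow\lambda\,\hat b_q(\theta r,\theta s).
\]
Counting $q$-simplices bounds the left-hand side by $\lambda^{q+1}(2w)^{pq}$. So $c=b(\kappa)$ by dominated convergence.
\end{proof}

\subsection{Technical details on Section~\ref{S:Series}}

The next proposition carries out the whole passage from independent to dependent data.

\begin{proposition}[Embedding in an i.i.d.\ sample]\label{P:Embed}
Assume \textup{(A1)}. Let $(X_1,\ldots,X_n)$ have $(\epsilon,\cA)$-flat conditional densities. Let $E_n$ be the event that each cell $A$ contains at most $(1+\epsilon)n\kappa(A)$ of the $X_t$. Then, with $C=1+\sqrt{6C_0}$,
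\[
 \p\big(E_n\cap\{|\beta_n(\mX_n)-b(\kappa)|>C\sqrt\epsilon\}\big)=O(n^{-2}).
\]
For fixed $\kappa$, $\epsilon$ and $\cA$, the bound is uniform over all such vectors.
\end{proposition}

\begin{proof}
The probability depends only on the law of the vector, so we may construct the vector as we like.

\emph{The construction.} Let $(Y_k,V_k)$, $k\in\N$, be i.i.d.\ pairs, where $Y_k$ has density $\kappa$ and $V_k$ is independent of $Y_k$ and uniform on $[0,1]$. The \emph{queue} of a cell $A$ lists the pairs with $Y_k\in A$ in increasing order of $k$. The queues are infinite and independent, and the entries of each are i.i.d.\ with the law of $(Y_1,V_1)$ given $Y_1\in A$.

Given $X_1,\ldots,X_{t-1}$, put $f=f_t(\,\cdot\,|\,X_1,\ldots,X_{t-1})$ and $\rho=f/\kappa$. Using fresh randomness, choose a cell $A$ with probability $\int_Af$. Remove entries from the front of its queue until one of them satisfies
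\begin{equation}\label{E:Accept}
 V_k\le\rho(Y_k)\big/\esssup_A\rho .
\end{equation}
Accept this entry and set $X_t=Y_k$.

Each decision to remove an entry is taken before the entry is seen. Hence, given all earlier cell choices and the values of all removed entries, the remaining queues have their original law. Given also $A$, the accepted point thus has a density proportional to $\kappa\rho=f$ on $A$. So $X_t$ has conditional density $f$, and $(X_1,\ldots,X_n)$ has the required law.

\emph{The inclusion.} Call an entry \emph{safe} if $V_k\le1-\epsilon$. By \eqref{E:Flat}, a safe entry passes the test \eqref{E:Accept} whenever it is removed. Let $n'=\lfloor(1+3\epsilon)n\rfloor\le2n$. The number of safe entries with $k\le n'$ in the queue of $A$ is binomial with mean $n'(1-\epsilon)\kappa(A)$. Since $(1+3\epsilon)(1-\epsilon)>1+\epsilon$, it follows from \eqref{E:Fourth} that w.h.p.
\begin{equation}\label{E:Supply}
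 \#\{k\le n':Y_k\in A,\ V_k\le1-\epsilon\}>(1+\epsilon)n\kappa(A)\qquad\text{for all }A\in\cA .
\end{equation}
If an entry with $k>n'$ is removed from a queue, then all safe entries of that queue with $k\le n'$ have already been accepted. This cannot happen when $E_n$ and \eqref{E:Supply} both hold. In that case
\[
 \mX_n\subseteq\mY_{n'} .
\]

\emph{The comparison.} Now $\mX_n$ and $\mY_n$ are two $n$-point subsets of $\mY_{n'}$, so $\#(\mX_n\triangle\mY_n)\le2(n'-n)\le6\epsilon n$. Lemma~\ref{L:Change}(i) gives
\[
 |\beta_n(\mX_n)-b(\kappa)|\le\sqrt{6\epsilon\,W_n(\mY_{2n})}+|\beta_n(\mY_n)-b(\kappa)| .
\]
By Lemma~\ref{L:iid} with $\delta=\sqrt\epsilon$, the right-hand side is at most $C\sqrt\epsilon$ w.h.p. All exceptional events involve only the pairs $(Y_k,V_k)$, which proves the uniformity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:General}]
Apply Proposition~\ref{P:Embed} with $\cA=\cA_\epsilon$. By (A3), almost surely $E_n$ holds for all large $n$. So the Borel-Cantelli lemma gives $\limsup_n|\beta_n(\mX_n)-b(\kappa)|\le C\sqrt\epsilon$ a.s. Let $\epsilon\to0$ along a sequence. By \eqref{E:Bounded} and Lemma~\ref{L:Change}(ii), the variables $\beta_n(\mX_n)$ are bounded in $L^2$, so they also converge in $L^1$.
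\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Markov}]
We check (A1)--(A3). The functions $\kappa=f_1,f_2,\ldots,f_{m+1}$ are ratios of marginals of $g$, so they are continuous and strictly positive on compact cubes. This gives (A1). Every later $f_t$ is $f_{m+1}$ evaluated at the last $m$ states. The $m+1$ functions $\log(f_t/\kappa)$ are uniformly continuous, so any sufficiently fine grid serves as $\cA_\epsilon$ in (A2).

The blocks $(X_{jm+1},\ldots,X_{jm+m})$, $j\ge0$, form a first order chain whose transition density is at least $(\inf f_{m+1})^m>0$. This is Doeblin's condition. Under it, the time averages of a bounded measurable function converge a.s.\ to a constant, for any initial law \citep[Theorems~16.0.2 and~17.0.1]{MT}. So $n^{-1}\#\{t\le n:X_t\in A\}$ converges a.s.\ to a constant. Taking expectations shows that this constant is $\kappa(A)$, which is (A3).
\end{proof}

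\subsection{Technical details on Section~\ref{S:Fields}}

\begin{proof}[Proof of Theorem~\ref{T:Field}]
Fix $\epsilon\in(0,1/3)$ and regard $(X_u:u\le N)$, in the chosen order, as a vector of length $n=\pi(N)$. Condition (A1) holds, and the conditional densities are $(\epsilon,\cA)$-flat for a partition which does not depend on $N$. For type (a) this is seen as in Example~\ref{Ex:Blocked}. For type (b) the conditional densities are the $f_\sigma$, and we use the uniform continuity of $\log(f_\sigma/\kappa)$.

For admissible $N$, the count $\#\{u\le N:X_u\in A\}$ depends on at most the first $\|N\|_1^d\le(d/\bar c)^dn$ terms of the sequence, and its mean is $n\kappa(A)$. Lemma~\ref{L:Azuma} with $\ell=1$ shows that $E_n$ fails with probability exponentially small in $n$. So Proposition~\ref{P:Embed} gives
\[
 \p\big(|\beta_{\pi(N)}(\mX_N)-b(\kappa)|>C\sqrt\epsilon\big)=O(\pi(N)^{-2}).
\]
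Since $\sum_{N\in\N^d}\pi(N)^{-2}<\infty$, we conclude as for Theorem~\ref{T:General}.
\end{proof}

\appendix
\section{Exponential inequalities for Marton couplings}
\renewcommand{\thetheorem}{A.\arabic{theorem}}
\renewcommand{\theequation}{A.\arabic{equation}}

Let the $X_t$ take values in a Borel subset $\Sigma$ of a separable Banach space, and write $X_1^n=(X_1,\ldots,X_n)$. For each $i$, each past $x_1^{i-1}$ and each pair $y,y'$, a Marton coupling couples the conditional laws of $X_1^n$ given $X_1^i=(x_1^{i-1},y)$ and given $X_1^i=(x_1^{i-1},y')$. Put $\Gamma_{i,i}=1$. For $j>i$, let $\Gamma_{i,j}$ be the essential supremum of the probability that the two copies differ at time $j$. In this supremum the past has the law of $X_1^{i-1}$, and $y,y'$ are independent draws from the conditional law of $X_i$. The mixing condition of \cite{Krebs} asks for couplings with
\begin{equation}\label{E:Marton}
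 \gamma_\infty:=\sup_n\max_{i\le n}\sum_{j=i}^n\Gamma_{i,j}<\infty .\tag{A4}
\end{equation}
Write $d_H$ for the Hamming distance on $\Sigma^n$. The following lemma is standard, see \cite{Marton} and \cite{Paulin}.

\begin{lemma}\label{L:Azuma}
Assume \eqref{E:Marton}. If $F$ is universally measurable and $\ell$-Lipschitz for $d_H$, then for all $T>0$
\[
 \p\big(|F(X_1^n)-\E F(X_1^n)|\ge T\big)\le2\exp\big(-T^2/(2n\ell^2\gamma_\infty^2)\big).
\]
\end{lemma}

\begin{proof}
By the coupling, the conditional means of $F$ given $(x_1^{i-1},y)$ and $(x_1^{i-1},y')$ differ by at most $\ell\gamma_\infty$ almost everywhere. Averaging over $y'$ bounds the increments of the martingale $\E[F(X_1^n)\,|\,X_1^i]$ by $\ell\gamma_\infty$. Now apply the Azuma-Hoeffding inequality.
\end{proof}

Suppose that the conditional densities of $X$ with respect to a measure $\mu$ are at most $f^*$. Let closed balls $B(z_1,\varrho),\ldots,B(z_J,\varrho)$ with centers in $\Sigma$ cover $\Sigma$. Let $H\colon\Sigma^n\to\R$ be Borel and let $U,c_2,\tilde q>0$. Assume that replacing a coordinate $x_i$ by $y$ changes $H$ by at most $U$, and also by at most
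\[
 c_2\,\#\big(\{y,x_1,\ldots,x_n\}\cap B(x_i,\varrho)\big)^{\tilde q}+c_2\,\#\big(\{y,x_1,\ldots,x_n\}\cap B(y,\varrho)\big)^{\tilde q}.
\]
We use the Lipschitz extension of \cite{McShane}, as \cite{Combes} does for independent variables.

\begin{theorem}\label{T:Exp}
Assume \eqref{E:Marton} and let $k,T>0$. Put
\[
 \ell=2c_2(2k)^{\tilde q},\qquad\alpha=J\exp\Big(-k+(e-1)f^*n\sup_{z\in\Sigma}\mu(B(z,2\varrho))\Big).
\]
Then
\begin{equation}\label{E:Exp}
 \p\big(|H(X_1^n)-\E H(X_1^n)|\ge T\big)\le2\exp\Big(-\frac{T^2}{8n\ell^2\gamma_\infty^2}\Big)+\frac{4nU\alpha}{T}.
\end{equation}
\end{theorem}

\begin{proof}
Let $G$ be the set of vectors with at most $k$ coordinates in each $B(z_j,2\varrho)$. An exponential moment bound as in Lemma~\ref{L:Change}(ii) and a union bound give $\p(X_1^n\notin G)\le\alpha$. Two vectors in $G$ together have at most $2k$ points in any ball $B(z,\varrho)$, $z\in\Sigma$. Turning one into the other coordinate by coordinate shows that $H$ is $\ell$-Lipschitz on $G$. Define
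\[
 F(x)=\min\Big\{\sup H,\ \inf_{y\in G}\big(H(y)+\ell\,d_H(x,y)\big)\Big\}.
\]
This function is $\ell$-Lipschitz and equals $H$ on $G$. It is universally measurable, because its strict sublevel sets are projections of Borel sets. Its values lie between $\inf H$ and $\sup H$, so $|H-F|\le nU$ and $\E|(H-F)(X_1^n)|\le nU\alpha$. Apply Lemma~\ref{L:Azuma} to $F$ and Markov's inequality to the centered version of $H-F$, both at level $T/2$.
\end{proof}

This implies Theorem~2.6 of \cite{Krebs}. In his notation, take $\varrho=r/\eta_n$, $U=c_1n^q$, $k=n^\gamma$ and $T=n^at$. His bound then reads
\[
 2\exp\Big(-\frac{T^2}{128\,n\ell^2\gamma_\infty^2}\Big)+\frac{4e\,nU\alpha}{\ell\gamma_\infty}\Big(1+\frac{2U}{T}\Big).
\]
It exceeds $1$ if $T\le\ell\gamma_\infty$, and otherwise it exceeds the right-hand side of \eqref{E:Exp}.

\end{document}
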